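\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\em\underline{Proof}}. }
\begin{document}

\title{Rokhlin congruence for curves on surfaces:\\
the correction term and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the part $B_+$ of a real surface bounded by a nonsingular real curve of
even degree. Mikhalkin's extension of Rokhlin congruence for $\chi(B_+)$ restricts
the position of $B_+$ and requires certain components of the surface to be
contractible. We remove both restrictions by introducing signs and a correction
term. The resulting congruence applies, in particular, to every M-surface.
We then show that the correction term cannot be omitted even under Rokhlin's
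original hypotheses: his congruence, as stated in 1972, fails for complete
intersections of bidegree $(3,m)$ in $P^4$ for every odd $m\ge5$.
This settles a question left open by Mikhalkin.
\end{abstract}

\section{Introduction}

The total $\Z_2$-Betti number of the real part of a real variety does not exceed
that of its complex part. If the difference is $2k$, one speaks of an
(M-$k$)-variety, and of an M-variety when $k=0$. For small $k$ the topology of the
real part is subject to congruences.

Let $B\subset P^N$ be a nonsingular real surface which is a complete intersection.
Let a real form $s$ of even degree $n$ cut a nonsingular curve $A$ on $B$. Put
$B_\pm=\{x\in\R B\mid\pm s(x)\ge0\}$ and $c=n^2\deg B/4$. Rokhlin congruence
\cite[3.4]{R}, in the form given to it in \cite{M1,M2}, reads
\begin{equation}\label{rokhlin}
\chi(B_+)\equiv c\pmod 8 .
\end{equation}
It holds under the following assumptions:
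\begin{description}
\item[$(i)$] $B$ is an M-surface;
\item[$(ii)$] $A$ is an M-curve;
\item[$(iii)$] $B_+$ meets only one component of $\R B$;
\item[$(iv)$] the map $H_1(B_+;\Z_2)\to H_1(\R B;\Z_2)$ is zero;
\item[$(v)$] if $n\equiv2\pmod4$, the components of $\R B$ disjoint from $\R A$
are contractible in $\R P^N$, that is, all their loops are null-homotopic there.
\end{description}
For (M-1)-curves Kharlamov \cite{Kh} and Gudkov and Krakhnov \cite{GK} obtained
$\chi(B_+)\equiv c\pm1\pmod8$.

Assumption $(v)$ is absent from the original papers. Mikhalkin found a
miscalculation in \cite{R} and added $(v)$ to repair the proofs. He remarked
\cite[Section 4.4]{M2} that he knew no counterexample to the original statements.
He also weakened $(i)$ and $(iii)$. By Theorem 1 of \cite{M1} it suffices that $B$
is of characteristic type and that $B_+$ lies in one of the two halves $B_1,B_2$
of the complex separation of $\R B$, the other half being contractible if
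$n\equiv2\pmod4$. Degtyarev \cite{D} generalized the complex separation to
surfaces with $H_1(\C B;\Z_2)\ne0$ by means of the Pontrjagin--Viro form. A survey
of these results is given in \cite{DK}.

In theorem 1 we drop $(iii)$ and $(v)$ altogether, weaken $(iv)$, and allow
surfaces which are not complete intersections. The left side of (\ref{rokhlin})
becomes $\chi(B_+\cap B_1)-\chi(B_+\cap B_2)$, and the right side acquires a term
which depends only on the surface and the line bundle. Theorem 1 follows from
theorem 2, a formula with no assumption on the real part of the curve. The method
is that of Marin \cite{Ma} and Mikhalkin. The additional step is to calculate the
Guillou--Marin form on the whole real part of the characteristic surface.

Theorem 3, which takes most of the paper, shows that $(i)$--$(iv)$ do not imply
(\ref{rokhlin}). The Kharlamov--Gudkov--Krakhnov congruence also fails without
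$(v)$. The examples lie in $P^4$ and have $n=2$. We do not decide whether there
are examples in $P^3$, or with $n=6,10,\ldots$

The construction uses Harnack's curves, Viro's construction of M-surfaces
\cite{V1}, and his method of smoothing quasihomogeneous singularities \cite{V2}.
The del Pezzo surface responsible for the failure was suggested by the quotient
of Robinson's nonnegative sextic \cite{Rob} by a reflection. The singular quintic
from which we start was suggested by the degenerations in \cite{H,Ra}.

\section{Notations and formulations of main theorems}

Let $\C B$ be a connected compact complex surface with an antiholomorphic
involution $conj$ whose fixed point set $\R B$ is not empty. Let $L$ be a
holomorphic line bundle with a real structure, and let a real section $s$ of
$L^2$ define a nonsingular curve $A$. Define $B_\pm$ as above and put
\[
c=c_1(L)^2,\qquad \bar B=\C B/conj,\qquad \bar A=\C A/conj .
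\]
In the projective case $L={\cal O}(n/2)$. A connected curve $A$ is of type I if
$\R A$ divides $\C A$, or equivalently if $\bar A$ is orientable.

Quadratic forms are $\Z_4$-valued and satisfy $q(x+y)=q(x)+q(y)+2\,x\circ y$.
The Brown invariant $\beta(q)\in\Z_8$ of a nondegenerate form is defined by
$\arg\sum_x i^{q(x)}=\pi\beta(q)/4$.

We say that $B$ is of {\em spin type} if $\bar B\setminus\R B$ has a spin structure.
By lemma 1 below this holds for all M-surfaces. It also holds if
$H_1(\C B;\Z_2)=0$ and $B$ is of characteristic type, which means that $[\R B]$ is
dual to $w_2(\C B)$.

Fix such a spin structure $\mathfrak s_1$. Put
$\mathfrak s_2=\mathfrak s_1+\omega$, where $\omega$ is the class of the double
covering $\C B\setminus\R B\to\bar B\setminus\R B$. Let $B_j$ be the union of the
components of $\R B$ across which $\mathfrak s_j$ does not extend. Since $\omega$
is nonzero on every meridian of $\R B$, we have $\R B=B_1\sqcup B_2$. Each $B_j$
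is characteristic in $\bar B$, so for $H_1(\C B;\Z_2)=0$ this is the complex
separation of \cite{M1}.

The structure $\mathfrak s_j$ defines a Guillou--Marin form on $H_1(B_j;\Z_2)$
(see section 3). Let $q$ be the sum of these two forms. Put
\[
q_L=q+2w_1(\R L),\qquad \lambda=q(a)\in\Z_4,
\]
where $a\in H_1(B_2;\Z_2)$ is dual to $w_1(\R L)|_{B_2}$. Neither $q_L$ nor
$\lambda$ depends on the curve. Finally, put
\[
\tilde\chi(B_+)=\chi(B_+\cap B_1)-\chi(B_+\cap B_2),
\]
and let $d$ be the rank of the intersection form on $H_1(B_+;\Z_2)$.

\begin{theorem}
Let $B$ be of spin type and let $A$ be a connected (M-$k$)-curve. Suppose that
$q_L$ vanishes on every component of $\R A$, as it does when these components are
$\Z_2$-homologous to zero in $\R B$.
\begin{description}
\item[a)] If $d+k=0$ then $\tilde\chi(B_+)\equiv c-2\lambda\pmod8$.
\item[b)] If $d+k=1$ then $\tilde\chi(B_+)\equiv c-2\lambda\pm1\pmod8$.
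\item[c)] If $d+k=2$ and $\tilde\chi(B_+)\equiv c-2\lambda+4\pmod8$, then $A$ has
type I and $B_+$ is orientable.
\item[d)] If $A$ has type I and $B_+$ is orientable, then
$\tilde\chi(B_+)\equiv c-2\lambda\pmod4$.
\end{description}
\end{theorem}

Under the assumptions of Theorem 1 of \cite{M1} we have $\tilde\chi=\chi$ and
$a=0$, and $d$ is the rank of $H_1(B_+;\Z_2)\to H_1(\R B;\Z_2)$. So that theorem
is a special case.

The assumptions on $B$ and on $q_L$ cannot be dropped. There are M-curves of
bidegree $(2,2)$ for which $B_+$ is an annulus, both on an ellipsoid and, with
noncontractible components, on a hyperboloid. For them $d+k=0$, $\chi(B_+)=0$ and
$c=2$.

\begin{theorem}
Let $B$ be of spin type. The closed surface
\[
V=\bar A\cup(B_+\cap B_1)\cup(B_-\cap B_2)
\]
is characteristic in $\bar B$. It has a Guillou--Marin form $q_V$ which agrees
with $q_L$ on $H_1(V\cap\R B;\Z_2)$, and
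\[
\tilde\chi(B_+)\equiv c-2\lambda+\beta(q_V)-\beta(q_L|_{B_2})\pmod8 .
\]
\end{theorem}

\begin{theorem}
For every odd $m\ge5$ there is a nonsingular M-surface $B\subset P^4$, a complete
intersection of real hypersurfaces of degrees $3$ and $m$, with the following
properties. Here $n=2$, so that $c=3m$.
\begin{description}
\item[a)] Some real quadric cuts on $B$ an M-curve satisfying $(iii)$ and $(iv)$
with $\chi(B_+)=c-2$.
\item[b)] Another real quadric cuts on $B$ an (M-1)-curve satisfying $(iii)$ and
$(iv)$ with $\chi(B_+)=c-3$.
\end{description}
\end{theorem}

\section{Proof of theorem 2}

We first check that the surfaces named in section 2 are of spin type
(compare \cite{D}).

\begin{lemma}
Every M-surface is of spin type. So is every surface of characteristic type with
$H_1(\C B;\Z_2)=0$.
\end{lemma}

\pf In the second case a union of components of $\R B$ is dual to $w_2(\bar B)$,
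by Theorem 1 of \cite{M2} applied to the empty curve.

Let $B$ be an M-surface. It suffices to show that every closed surface
$\bar S\subset\bar B\setminus\R B$ has even normal Euler number $e(\bar S)$. Let
$S\subset\C B$ be its preimage. For an M-variety every $\Z_2$-cohomology class
extends to equivariant cohomology. Its restriction to $S$ therefore comes from
$\bar S$, and so $[S]=0$ in $H_2(\C B;\Z_2)$. By the extended Whitney congruence
\cite{Y,KS}, the number $e(S)+2\chi(S)$ equals the Pontrjagin square of $[S]$
modulo 4. Hence $2e(\bar S)+4\chi(\bar S)\equiv0\pmod4$. \hfill$\Box$

\medskip
We use the Guillou--Marin congruence \cite{GM} in the generality of
\cite[Lemma 6.2 and Theorem 6.3]{KT}, with the sign convention of \cite{GM}.
Let $F$ be a closed surface in a closed oriented smooth 4-manifold $M$. Suppose
that $M\setminus F$ has a spin structure which extends across no component of $F$.
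Its restriction to the normal circle bundle induces a $Pin_-$-structure on $F$,
and hence a quadratic form $q_F$ on $H_1(F;\Z_2)$. Then
\begin{equation}\label{gm}
\sigma(M)\equiv F\circ F+2\beta(q_F)\pmod{16}.
\end{equation}
The construction of $q_F$ is local along $F$. If near a part of $F$ the spin
structure is changed by a class $\xi$ which extends across that part, then $q_F$
changes there by $2\xi$.

Consider the double covering $Z=\{z\in L\mid z^2=s\}$ of $\C B$. The real
structure of $L$ and its negative give commuting involutions $T_+$ and $T_-$ of
$Z$, with fixed point sets over $B_+$ and $B_-$ respectively. The map
$Z/T_\mp\to\bar B$ is a double covering branched along $\bar A\cup B_\pm$. Let
$\xi_\pm$ be its class. The classes $\xi_+,\xi_-,\omega$ correspond to the three
nontrivial characters of the group generated by $T_+$ and $T_-$. Thus
$\xi_++\xi_-=\omega$ on $\bar B\setminus(\R B\cup\bar A)$.

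Over the interior of $B_\mp$, the covering $Z/T_\mp$ consists of the two square
roots of $s$, which lie in $i\R L$ or in $\R L$. Consequently
\begin{equation}\label{xi}
\xi_\pm=w_1(\R L)\quad\mbox{on the interior of }B_\mp .
\end{equation}

Equip $\bar B\setminus(\R B\cup\bar A)$ with the spin structure
\[
\mathfrak t=\mathfrak s_1+\xi_-=\mathfrak s_2+\xi_+ .
\]
It does not extend across $\bar A$. The first expression shows that it extends
across the interior of $B_+\cap B_2$ but not across $B_+\cap B_1$. The second
shows that it extends across the interior of $B_-\cap B_1$ but not across
$B_-\cap B_2$. So $V$, with its corners smoothed, is characteristic, and
$\mathfrak t$ defines a form $q_V$. By (\ref{xi}), the first expression gives
$q_V=q_L$ on $B_+\cap B_1$ and the second gives $q_V=q_L$ on $B_-\cap B_2$.

Marin's calculation of normal Euler numbers (\cite{Ma}, \cite[3.2]{M2}) gives
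\[
V\circ V=2c-2\chi(B_+\cap B_1)-2\chi(B_-\cap B_2),\qquad
B_2\circ B_2=-2\chi(B_2).
\]
Apply (\ref{gm}) to $V$ and to $B_2$ and subtract. Since
$\chi(B_2)=\chi(B_+\cap B_2)+\chi(B_-\cap B_2)$, we obtain
\[
\tilde\chi(B_+)\equiv c+\beta(q_V)-\beta(q|_{B_2})\pmod8 .
\]
On $B_2$ we have $q_L(x)=q(x+a)-q(a)$. Hence
$\beta(q_L|_{B_2})=\beta(q|_{B_2})-2\lambda$, and the theorem follows.

\section{Proof of theorem 1}

If a quadratic form on a compact surface vanishes on the boundary circles, it
descends to a nondegenerate form on the surface with these circles capped. The
Brown invariant is additive under cutting along two-sided circles on which the
form vanishes \cite{KV}. Cut $V$ and $B_2$ along $\R A$. The contributions of
$B_-\cap B_2$ cancel, and theorem 2 becomes
\[
\tilde\chi(B_+)-c+2\lambda\equiv
\beta(q_V|_{\bar A})+\beta(q_L|_{B_+\cap B_1})+\beta(-q_L|_{B_+\cap B_2})\pmod8 .
\]
The right side is the Brown invariant of a nondegenerate form of rank $k+d$. This
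form is even exactly when $\bar A$ and $B_+$ are orientable. The Brown invariant
is $0$ in rank 0 and $\pm1$ in rank 1. It is $0$ or $\pm2$ for an odd form of
rank 2, and $0$ or $4$ for any even form. This gives a)--d).

\section{Proof of theorem 3}

We construct a del Pezzo surface $D$ on which (\ref{rokhlin}) fails, and a surface
with a singular point into which $D$ can be glued. Each small parameter is
positive and is chosen after all preceding ones. Nonsingularity and
transversality are needed only at real points, since a small generic perturbation
of the final equations removes imaginary singularities without changing the real
topology.

\subsection{A del Pezzo surface}

\begin{lemma}
Let $g$ be a real binary sextic with simple real roots $e_0,\ldots,e_5$, in cyclic
order, which is positive on the arc $(e_0,e_1)$. Let $\ell$ be a real linear form
whose zero lies on this arc sufficiently close to $e_0$. Then there are real
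binary forms $f_i$ of degree $i$, with $f_0\ne0$, such that the surface
\[
D:\quad z^2=g+f_4W+f_2W^2+f_0W^3
\]
in $P(1,1,2,3)$ has the following properties.
\begin{description}
\item[1)] $\R D$ is nonsingular and consists of $\R P^2$ and four spheres.
\item[2)] One of the spheres meets $\{W\ge0\}$ in three discs
$\Delta_0,\Delta_1,\Delta_2$. Their boundaries are the circles of $\{W=0\}$ over
$[e_0,e_1]$, $[e_2,e_3]$, $[e_4,e_5]$.
\item[3)] The real curve $W=\ell^2$ is nonsingular, and $\R D\cap\{W\ge\ell^2\}$
is a sphere with three holes contained in $\Delta_0$.
\end{description}
\end{lemma}

\pf We work in the chart $\ell=1$ with coordinates $(\tau,W)$. For
$h=\sum_{i\le6}h_i\tau^i$ put
\[
f_h=(h_0+h_1\tau+h_2\tau^2)W^2+(h_3\tau^3+h_4\tau^4)W+h_5\tau^5+h_6\tau^6,
\]
so that $f_h(\tau,1)=h$. For $h=(\tau+1)(\tau-1)^5$ we get
\[
f_h=-(5\tau^2-4\tau+1)W^2+5\tau^4W+\tau^5(\tau-4),
\]
whose discriminant in $W$ is $\tau^5(3\tau-2)^2(5\tau-4)$. The coefficient of
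$W^2$ is negative definite, so $\{f_h\ge0\}$ lies between the two roots
$W_-\le W_+$. It consists of the point $(2/3,8/9)$ and a disc $\Omega$ over the arc
which runs from $4/5$ through $\infty$ to $0$. The ends of $\Omega$ are the point
$(4/5,128/125)$ and a cusp at $(0,0)$. Moreover,
\begin{equation}\label{roots}
W_-(1)=1<W_+(1),\quad W_-(4)=0<W_+(4),\quad W_-(-1)<W_+(-1)=1 .
\end{equation}

The value of $f_{(\tau-1)^5}$ at $(2/3,8/9)$ is $160/729>0$. Add to $h$ a small
positive multiple of $(\tau-1)^5$, and then split the fivefold root into five
simple real roots. The isolated point becomes a small disc. Fix this monic $h$.

Now choose the coordinate $\tau$, with $\tau=\infty$ at the zero of $\ell$, so that
$e_0=-h_5$ and $e_5=0$. Then $e_0$ is close to 4 and
$-\nu=e_1<\cdots<e_5=0$, where $\nu\to0$ as the zero of $\ell$ tends to $e_0$.
After rescaling $z$ we may assume that $g$ is monic. Put
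\[
f^*=f_h-\tau^5(\tau+h_5)+g-K\sqrt\nu\,(\tau-\nu)(\tau-2\nu)W .
\]
As $\nu\to0$ this tends to $f_h$, and its discriminant at $\tau=\nu T$ equals
\[
\nu^5\Bigl(K^2(T-1)^2(T-2)^2-4|h_0|e_0\prod_{i=1}^5(T-e_i/\nu)+o(1)\Bigr).
\]
Fix a large $K$, independent of $\nu$. The signs of this expression at
$T=0,1,\frac32,2,3$ and at a large fixed $T$ are $+,-,+,-,+,-$. So the
discriminant has five small positive roots, two roots near $2/3$ and one near
$4/5$. These are all its roots, and they are simple. Hence $\{f^*\ge0\}$ consists
of the perturbed disc $\Omega$ and three small discs lying in $W<1$.

Follow the upper boundary $W_+$ of $\Omega$ from the end near $4/5$, where
$W>\ell^2>0$. At $e_1,\ldots,e_5$ the coefficient of $W$ in $f^*$ is negative, so
$0$ is the upper root there. At $e_0$ it is the lower root, by (\ref{roots}).
Thus $W_+$ changes sign exactly at $e_1,\ldots,e_5$. So $\Omega\cap\{W\ge0\}$
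consists of three discs, each with one side on $W=0$.

The polynomial $f^*(\tau,1)$ has five simple roots near $1$ and one near $-1$. By
(\ref{roots}), $W_+-\ell^2$ changes sign only at the last of these. So
$\Omega\cap\{W\ge\ell^2\}$ is a single disc with three sides on $W=\ell^2$. It
lies in the first of the three discs above. Doubling $\Omega$ gives 2) and 3).

Finally, subtract from $f^*$ a small positive multiple of $W^3$. This creates one
new component of $\R D$, over a neighbourhood of the vertex of $P(1,1,2)$. In the
chart $W=-1$ it is a small ellipsoid modulo $\pm1$. It is therefore an $\R P^2$
lying in $W<0$. \hfill$\Box$

\subsection{Curves on a cone}

Let $\Sigma=P(1,1,2)$ have coordinates $(x_0,x_1,v)$. In the chart $x_0=1$ we
write $x=x_1$. The real part of $\Sigma$ is a cylinder together with the vertex,
so $\chi(\R\Sigma)=1$. Forms of even degree have well-defined signs on the
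cylinder.

By a {\em cell} of a curve we mean a closed disc whose interior misses the curve
and which has one of two shapes. An {\em oval} is bounded by a component of the
curve and misses the axis $v=0$. A {\em digon} is bounded by an arc of the curve
and a segment of the axis.

We need the Harnack curves
\[
\sum_{i=0}^j\delta_i(-v)^{j-i}a_i(x)=0 .
\]
Here $a_i$ is monic of degree $2i$ with simple real roots of sign $(-1)^i$. Also
$\delta_0=1$, and the ratios $\delta_i/\delta_{i-1}$ are positive and decrease
rapidly. The curve follows the graphs $v=\delta_ia_i/(\delta_{i-1}a_{i-1})$.
Between consecutive roots of $a_i$ we have $a_{i\pm1}>0$, so for $i<j$ the graphs
numbered $i$ and $i+1$ close up there into an oval. The curve thus has $(j-1)^2$
ovals, and the last graph gives $2j-1$ digons.

Substitute $(x/\rho,v/\rho^2)$ for $(x,v)$, with $\rho$ small, and normalize. We get
a form of degree $2j$ close to $\prod_{i=1}^j(\alpha_ix_1^2-v)$, with distinct
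$\alpha_i>0$, whose cells are close to $(1:0:0)$. Call it a form of the
{\em first kind}. Exchanging $x_0$ and $x_1$ gives forms of the {\em second kind}.
The limiting products show the following.
\begin{description}
\item[$(*)$] Forms of degrees $2j$ and $2j'$ of different kinds have $2jj'$ real
transversal common zeros. Each of them is positive on the cells of the other.
\end{description}

We also need the form of degree 5 given by
\[
b=(x-1)v^2-p_-(x)\,v+\delta\,x\,p_+(x).
\]
Here $p_-$ is a monic cubic with simple negative roots, $p_+$ is a monic quartic
with simple positive roots, and $\delta$ is small. The discriminant of $b$ is
negative exactly on three short intervals around the roots of $p_-$. The curve
$b=0$ has two ovals and one arc joining the two ends of the cylinder, and it has
four digons. It passes through the origin with positive slope, and $b<0$ just
above it there.

Together with the line $x=0$ this curve bounds two further regions in $v\le0$.
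The region $U_1$ lies between the two branches, over the interval from the last
gap to $x=0$. The region $U_2$ lies below the lower branch, over $0\le x<1$, and
reaches the vertex. Inside both of them $xb<0$.

Rescale $b$ as above. It becomes close to $x_1(\alpha_1x_1^2-v)(\alpha_2x_1^2-v)$,
with distinct $\alpha_i>0$. Choose forms
\[
F_5,\ F_7,\ \ldots,\ F_m=G_m,\ G_{m-1},\ \ldots,\ G_1
\]
of alternating kinds, starting with the second kind, with
$\deg F_j=\deg G_j=2j$. Choose also a form $E$ of degree 6 whose kind differs from
that of $F_m$. For small $\rho$ the curves $b=0$ and $F_5=0$ meet transversally in
25 real points. The form $x_1b$ is positive on the cells of $F_5$. The form $F_5$
is positive on the cells of $b$ and on $\{|x|\le1,\ v\le0\}$, which contains $U_1$
and $U_2$.

\subsection{A surface with one singular point}

We work in $P(1,1,2,2,4)$ with coordinates $(x_0,x_1,v,y,w)$. Put $u_0=x_0^2$,
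$u_1=x_0x_1$, $u_2=x_1^2$. This identifies the space with the hypersurface
$u_1^2=u_0u_2$ in $P(1,1,1,1,1,2)$. Let $O$ be the point where only $w$ is nonzero.
In the chart $w=1$ we give $u_0,v,u_1,y,u_2$ the {\em local weights} $1,1,3,3,5$.

\medskip
{\em Step 1: a quintic.} Put $P_3=x_1^2w+x_1b$ and $P_5=wP_3+\eps F_5$, and let
$X_5=\{y=P_5=0\}$. The substitution $\eta=x_1w$ relates $X_5$ to the surface
\[
I:\quad\eta^2+b\eta+\eps F_5=0
\]
in $P(1,1,2,5)$, which is a double covering of $\Sigma$. Namely, blow up the five
real points $x_1=\eta=0$ of $I$, and contract the proper transform $\Gamma$ of
$\{x_1=0\}$ to $O$. The result is $X_5$. Let $Y_5$ denote the blown-up surface.

The surface $\R I$ lies over $\{b^2\ge4\eps F_5\}$ and has one point over the
vertex. In the cylinder, the complement of this set is a thin neighbourhood of
$\{b=0,\ F_5>0\}$. It consists of twelve discs and three annuli, one of which is
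the lower end of the cylinder. So $\chi(\R I)=1-24$, and $\chi(\R Y_5)=-28$.

Write $b(x_0,0,v)=x_0b_0(u_0,v)$ and $\eps F_5(x_0,0,v)=F_0(u_0,v)$. Then $\Gamma$
is the curve $z^2=g(u_0,v)$, where
\[
g=u_0\bigl(u_0b_0^2/4-F_0\bigr).
\]
This sextic has six simple real roots: $v=\infty$, one large negative root, and
two near each of the two roots of $b_0$. Let $e_0$ be the largest finite root,
which is small and positive, and let $e_1=\infty$. Choose $v_0>e_0$ so close to
$e_0$ that lemma 2 applies to $g$ and $\ell=v-v_0u_0$. Fix the resulting forms
$f_i$. From now on we take $\ell=0$ as the axis; this changes the digons only
slightly. On each surface below, $C$ denotes the curve $\ell=0$.

The two ovals of $b$ give two spheres in $\R Y_5$. Its four digons give four discs
bounded by components of $\R C$. The regions $U_1$ and $U_2$ give discs
$\Delta_1',\Delta_2'$, numbered so that they are bounded by the circles of
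$\R\Gamma$ over $[e_2,e_3]$ and $[e_4,e_5]$. These two discs miss $C$.

The lines $x=0$ and $\ell=0$ and the branch curve bound a small triangle in
$x\ge0$, with a vertex at $(0,e_0)$. Its preimage is a disc $\Theta$, bounded by an
arc of $\R\Gamma$ and an arc $\gamma$ of $\R C$. The ends of $\gamma$ are the only
points of $C\cap\Gamma$.

Where $F_5>0$, both real roots $\eta$ have the sign of $-b$, so $w$ has the sign
of $-xb$. Therefore
\begin{equation}\label{side}
w>0\quad\mbox{inside }\Delta_1',\ \Delta_2'\mbox{ and }\Theta .
\end{equation}

\medskip
{\em Step 2: raising the degree.} We use the usual perturbation of a union of
surfaces, as in \cite{V1}. Let surfaces $\varphi_1=0$ and $\varphi_2=0$ in a
threefold meet transversally. Let $\varphi_3$ have exactly $r$ real zeros on their
common curve, all simple. The real part of $\varphi_1\varphi_2+\eps\varphi_3=0$ is
obtained by blowing up one surface at these zeros, cutting both along the curve,
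and regluing. Its Euler characteristic is the sum of the two original ones
minus $r$. Where $\varphi_3>0$, the side $\pm\varphi_2>0$ of the first surface is
glued to the side $\mp\varphi_1>0$ of the second.

With a new small $\eps$ at each occurrence, put
\[
\begin{array}{ll}
P_{j+2}=wP_j+\eps F_{j+2}&(j=5,7,\ldots,m-2),\\[2pt]
R_0=1,\quad R_{j+1}=yR_j+\eps G_{j+1}&(j=0,1,\ldots,m-1).
\end{array}
\]
Each step adds a copy of $\Sigma$, with its node, to the surface $\{y=P_j=0\}$ or
$\{w=R_j=0\}$.

Let $U$ be a cell of $F_j$, and let $\sigma$ be the sign of $F_j$ inside it. Since
$P_{j-2}|_{w=0}>0$ on $U$, the surface $P_j=0$ contains a copy of $U$ inside which
$w$ has sign $-\sigma$. The surface $w=0$ contains a copy inside which $P_j$ has
sign $\sigma$. If $j<m$, then $F_{j+2}>0$ on $U$, so the next step glues these two
copies together. An oval gives a sphere which misses $C$. A digon gives a disc
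bounded by a component of $\R C$. These spheres and discs miss $w=0$, so they
persist in all later steps. The same holds for the cells of $G_j$, with $y$ in
place of $w$.

Multiply $R_m$ by a positive constant so that $R_m|_{y=0}=P_m|_{w=0}$, and put
$P=P_m+R_m-P_m|_{w=0}$. The union of the two surfaces is $\{P=yw=0\}$. Perturb it to
\[
P=0,\qquad yw=\eps E .
\]
On the two copies of a cell of $F_m$, the coordinates $w$ and $y$ have the same
sign, and $E>0$ there. So these copies are glued together as well.

\medskip
{\em Step 3: smoothing the nodes.} Write $P$ and $E$ as polynomials in
$u_i,v,y,w$, monomial by monomial. Replace the equation $u_1^2=u_0u_2$ by
$u_1^2-u_0u_2=\mu y^2$, with $\mu$ small. At each node $u_0=u_1=u_2=0$ and
$v\ne0$, so $E\ne0$ and hence $y\ne0$. The $u_i$ are local coordinates there on the
threefold given by the other two equations. Each real cone therefore becomes a
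hyperboloid of one sheet. As a result, every copy of $\Sigma$ contributes $0$ to
the Euler characteristic.

At $O$, the parts of lowest local weight of the three equations are
\begin{equation}\label{low}
u_1^2-u_0u_2=\mu y^2,\qquad y=E_0,\qquad u_2+u_1b_0+F_0=0 .
\end{equation}
Here $E_0(u_0,v)=\eps E(x_0,0,v)$ is a cubic not divisible by $u_0$. With
$z=u_1+u_0b_0/2$, the equations (\ref{low}) reduce to $z^2=g+\mu E_0^2$. So
throughout steps 2 and 3 the point $O$ is resolved by one weighted blow-up, and the
exceptional curve $\Gamma$ changes only slightly. Let $Y$ be the final resolved
surface. The discs $\Delta_1',\Delta_2',\Theta$ persist, and so does (\ref{side}).

By $(*)$, with $\sum'$ denoting summation over odd $j$,
\[
\chi(\R Y)=-28-\sideset{}{'}\sum_{j=5}^{m-2}2j(j+2)-\sum_{j=1}^m2j(j-1)-6m
=7-m^3-4m .
\]
In $\R Y\setminus\Gamma$ we have found $n_1$ spheres which miss $C$, and $n_2$
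components of $\R C$ which bound discs, where
\begin{align*}
n_1&=2+\sideset{}{'}\sum_{j=5}^{m}(j-1)^2+\sum_{j=1}^{m-1}(j-1)^2
=\frac{m^3-3m^2+4m}2-3,\\
n_2&=4+\sideset{}{'}\sum_{j=5}^{m}(2j-1)+\sum_{j=1}^{m-1}(2j-1)
=\frac{3m^2-3m-2}2 .
\end{align*}

\subsection{The surface $B$ and the curve $A$}

Since $u_0$ does not divide $E_0$, we can write $f_4=u_0\phi+\kappa vE_0$, with a
cubic $\phi(u_0,v)$ and $\kappa\in\R$. Put
$p=\prod_{i=1}^4(x_1+ix_0)$, where $i$ runs over the integers $1,\ldots,4$, and
write $p$ as a quadratic form in $u_0,u_1,u_2$. Choose a new small $\delta$ and then
a small $t$. Define $B\subset P(1,1,1,1,1,2)$ by
\begin{gather*}
u_1^2-u_0u_2-\mu y^2=t\kappa vy+t^2f_2(u_0,v)+t^3f_0w,\\
yw=\eps E,\qquad P=t\,w^{(m-3)/2}\phi ,
\end{gather*}
and put
\[
s=tw-\ell^2+\delta p .
\]
As $f_0\ne0$, the first equation expresses $w$ as a quadratic form in the other
five coordinates. So $B$ is a complete intersection of bidegree $(3,m)$ in $P^4$,
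and $s$ is a quadratic form.

Regard $t$ as a coordinate of local weight 2, and eliminate $y$ and $u_2$ near $O$.
The total space of the family takes the form
\[
\{z^2=g+\mu E_0^2+f_4t+f_2t^2+f_0t^3+\mbox{terms of weight}>6\}/\pm1,
\]
where $-1$ changes the signs of $u_0,v,z$. Blow it up with weights $1,1,2,3$ on
$u_0,v,t,z$. The exceptional divisor is the surface $D$ of lemma 2, with $W=tw$
and with $g$ replaced by $g+\mu E_0^2$. Properties 1)--3) persist since $\mu$ is
small. The new total space is nonsingular along $\R D$, and the fibre $t=0$ is the
reduced transversal union of $D$ and $Y$ along $\Gamma$.

Consequently $\R B$ is obtained by cutting $\R D$ and $\R Y$ along $\R\Gamma$ and
gluing the side $\pm W>0$ to the side $\pm w>0$. The divisor $s=0$ meets $D$ in
the curve $W=\ell^2-24\delta u_0^2$ and meets $Y$ in the curve $\ell^2=\delta p$.
Both curves cross $\Gamma$ transversally, at the same four points. So $B_+$ is
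glued from
\[
D_+=\R D\cap\{W\ge\ell^2-24\delta u_0^2\}\quad\mbox{and}\quad
Y_+=\R Y\cap\{\ell^2\le\delta p\}.
\]

\medskip
{\em The topology of $B_+$.} By lemma 2, the curve $\Gamma$ cuts $D_+$ into a
sphere with three holes, lying in $\Delta_0$, and two small half-discs in $W\le0$.

The set $Y_+$ is a thin band around $\R C\cap\{p\ge0\}$. Consider the four points
$x=-1,\ldots,-4$ of the axis. Over each of them $Y$ has two real sheets coming from
$Y_5$ and one from each copy of $\Sigma$. Their number is
\[
2+\frac{m-5}2+m=\frac{3m-1}2 .
\]
So $p$ has $2(3m-1)$ simple zeros on $\R C$, and $\R C\cap\{p\ge0\}$ contains
$3m-1$ arcs. It also contains the $n_2$ circles found above, because they lie near
$x=0$ or $x=\infty$, where $p>0$.

These circles give $n_2$ annuli in $B_+$, each contained in a disc of $\R B$.
All arcs except the one containing $\gamma$ give discs. The band around the
remaining arc is cut by $\Gamma$ into three pieces. The two end pieces are
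attached to the half-discs and give two more discs. By (\ref{side}), the middle
piece, which runs along $\gamma$, is attached at both ends to the sphere with three
holes. The resulting surface has Euler characteristic $-2$ and lies in a regular
neighbourhood of the disc $\Delta_0\cup\Theta$. It is therefore a sphere with four
holes.

We have found in $B_+$ exactly $n_2$ annuli, $3m$ discs and one sphere with four
holes. Together they have
\[
2n_2+3m+4=3m^2+2
\]
boundary circles. The curve $A$ is a complete intersection of degrees $(2,3,m)$ in
$P^4$, so its genus is $3m^2+1$. By Harnack's inequality $A$ is an M-curve, and
$\R C\cap\{p\ge0\}$ contains no further circles. Thus the description of $B_+$ is
complete, and
\[
\chi(B_+)=3m-2=c-2 .
\]
Every component of $B_+$ lies in a disc, so $(iv)$ holds.

\medskip
{\em The topology of $\R B$.} We have
$\chi(\R B)=\chi(\R Y)+9=16-m^3-4m$. The total $\Z_2$-Betti number of $\C B$ is
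$c_2(\C B)=3m(m^2-2m+4)$. That of $\R B$ is $4N_0-\chi(\R B)$, where $N_0$ is the
number of components of $\R B$. Smith's inequality therefore reads
\[
N_0\le\frac{m^3-3m^2+4m}2+4=n_1+7 .
\]

We know $n_1+6$ components which miss $B_+$. They are the $n_1$ spheres of $\R Y$,
the four components of $\R D$ disjoint from $\Gamma$, and the two spheres
$\Delta_1\cup\Delta_1'$ and $\Delta_2\cup\Delta_2'$ provided by (\ref{side}).
Since $B_+$ is not empty, there is exactly one more component, and it contains
$B_+$. So $B$ is an M-surface and $(iii)$ holds. This proves a).

\medskip
For b), replace $p$ by
\[
(x_1+x_0)(x_1+2x_0)^2(x_1+4x_0)+\theta .
\]
Here $\theta$ is a small quadratic form in $u_i,v,y$ which is negative at one of
the points of $\R C$ over $x=-2$ and positive at the others. Then
$\R C\cap\{p\ge0\}$ has the same circles as before and one arc fewer, and the arc
containing $\gamma$ persists. So $B_+$ loses one disc and is otherwise unchanged.
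Taking $t$ small enough for both choices of $p$, we obtain on the same surface an
(M-1)-curve satisfying $(iii)$ and $(iv)$ with $\chi(B_+)=c-3$. \hfill$\Box$

\end{document}
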